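\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{indentfirst}

\newcommand{\demo}{\noindent{\bf Proof. }}
\newcommand{\fim}{\hfill{$\square$}\vskip 1pc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gen}{\operatorname{gen}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title{Cartan Subalgebras and the Generator Problem for Groupoid C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

AMS 2020 MSC: 46L05, 46L55, 22A22

\begin{abstract}
We prove that a separable simple C*-algebra is singly generated whenever it has a Cartan subalgebra with finite-dimensional spectrum. We show that the dimension hypothesis cannot be dropped, by exhibiting a C*-diagonal in a simple AH algebra which is not finitely generated. This gives an answer to a question of Schafhauser, Tikuisis and White. Our method also applies to every twisted \'etale groupoid with compact finite-dimensional unit space and no finite orbits. To measure the effect of finite orbits we compute the least number of generators of the C*-algebra of any row-finite $k$-graph with no sources. Such an algebra is singly generated exactly when it has no nonzero representation of dimension less than $\sqrt{k}$.
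\end{abstract}

\section{Introduction}

Cartan subalgebras are maximal abelian subalgebras that behave like the diagonal of a matrix algebra. They were brought into C*-algebra theory by Kumjian in \cite{Kumjian} and by Renault in \cite{Renault}, who showed that a Cartan subalgebra provides a description of the ambient algebra by a twisted \'etale groupoid. Many familiar algebras have one, among them reduced crossed products of topologically free actions and all classifiable simple C*-algebras (see \cite{Li}).

The generator problem asks how many elements are needed to generate an operator algebra, and in particular whether one is enough. For von Neumann algebras it goes back to Kadison (see \cite{Ge}), and a positive solution has recently been announced in \cite{OpenAI}. An early result is Popa's theorem that a separably acting II$_1$ factor with a Cartan subalgebra is singly generated (see \cite{Popa}). For C*-algebras, Thiel and Winter proved single generation in the separable unital $\mathcal{Z}$-stable case. They asked whether it holds for all separable unital algebras which are simple, or which merely have no finite-dimensional irreducible representations (see \cite[Questions~1.2, 1.3]{TW}). Both answers are negative, by an example of Elliott, Li and Niu in \cite{ELN1}, so some extra structure is needed. With the von Neumann algebra results in mind, Schafhauser, Tikuisis and White asked in \cite{STW} under what circumstances a Cartan subalgebra forces a separable simple C*-algebra to be singly generated.

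The closest positive results rest on additional regularity or on a special form of the algebra. Single generation is known for simple unital AH algebras with diagonal maps (see \cite{LNR}) and for separable unital algebras containing $\mathcal{Z}$ unitally (see \cite{ELN2}). It is also known for crossed products with the uniform Rokhlin property and comparison of open sets (see \cite{ELN3}), and for further algebras with comparison, including some minimal Cantor crossed products (see \cite{BCC}). We prove that a Cartan subalgebra is enough as soon as its spectrum has finite covering dimension (Corollary~\ref{cartan}), and that in general it is not enough (Theorem~\ref{example}). No amenability or comparison is assumed. When the unit space is compact, minimality of the groupoid may be weakened to the absence of finite orbits (Theorem~\ref{main}).

Finite orbits are a true obstruction. Curda, Gonzales and Wu proved in \cite{CGW} that the C*-algebra of every countable graph is singly generated, and they observed that this fails for higher-rank graphs, since $C(\T^k)$ is the algebra of a $k$-graph. We determine the number of generators for every row-finite $k$-graph with no sources (Theorem~\ref{kgraph}). It depends only on $k$ and on the size of the smallest orbit.

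The material is arranged in the following way. Section~2 collects the background. In Section~3 we construct functions which are finite-to-one on orbits and use them to build towers. In Section~4 we prove the single generation theorem. Section~5 contains the example with infinite-dimensional spectrum. Higher-rank graphs are treated in Section~6, which depends only on Section~2.

\section{Preliminaries}

All groupoids below are nonempty, second countable, locally compact, Hausdorff and \'etale, and dimension means covering dimension. For a C*-algebra $A$ we write $\gen(A)$ for the least number of self-adjoint elements that generate $A$. Taking real and imaginary parts shows that $A$ is singly generated if and only if $\gen(A)\le 2$. Passing to a quotient does not increase $\gen$.

Let $G$ be a groupoid with unit space $X$ and with range and source maps $r,s$. A \emph{bisection} is a subset $U$ of $G$ on which $r$ and $s$ are injective. An open bisection induces a homeomorphism $\theta_U:s(U)\to r(U)$. The \emph{orbit} of $x\in X$ is $r(s^{-1}(x))$, and a subset of $X$ is \emph{full} if it meets every orbit. For $Z\subset X$ put $G|_Z:=r^{-1}(Z)\cap s^{-1}(Z)$.

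We regard a twist over $G$ as a Fell line bundle $L$ (see \cite{Renault}). The full C*-algebra $C^*(G;L)$ is a completion of the convolution algebra $C_c(G;L)$ of compactly supported continuous sections. It contains $C_0(X)$, and bounded continuous functions on $X$ act on it as multipliers by
\[
(\phi a\psi)(\gamma)=\phi(r(\gamma))\,a(\gamma)\,\psi(s(\gamma)).
\]
Supports are always taken closed. We call a section in $C_c(G;L)$ \emph{elementary} if its support lies in an open bisection. Products and adjoints of elementary sections are elementary.

The next lemma is our test for generation.

\begin{lemma}\label{test}
Let $B$ be a C*-subalgebra of $C^*(G;L)$. Define
\begin{align*}
G(B)&:=\{\gamma\in G: n(\gamma)\neq0\text{ for some elementary }n\in B\},\\
X(B)&:=\bigcup\{N\subset X: N\text{ is open and }C_0(N)\subset B\}.
\end{align*}
Then
\begin{enumerate}
\item $G(B)$ is closed under products and inverses, and $C_0(X(B))\subset B$;
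\item if $\gamma\in G(B)$ and $r(\gamma)\in X(B)$, then $s(\gamma)\in X(B)$; and
\item if $G(B)=G$ and $X(B)$ is full, then $B=C^*(G;L)$.
\end{enumerate}
\end{lemma}

\demo
1. Take products and adjoints for the first assertion, and use a partition of unity for the second.

2. Let $n\in B$ be elementary with $n(\gamma)\ne0$, and let $N$ be an open neighbourhood of $r(\gamma)$ with $C_0(N)\subset B$. The set $N':=\{s(\eta):n(\eta)\neq0,\ r(\eta)\in N\}$ is an open neighbourhood of $s(\gamma)$, and $C_c(N')\subset n^*C_0(N)n\subset B$.

3. The first two statements give $C_0(X)\subset B$. By a partition of unity, each element of $C_c(G;L)$ is a finite sum of sections having compact support in a set $\{\gamma:n(\gamma)\ne0\}$ with $n\in B$ elementary. Such a section equals $n\phi$ for some $\phi\in C_c(X)$. \fim

We now recall the results from the literature that will be used.

\begin{definition}[{\cite{Kumjian,Renault}}]
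Let $D$ be a C*-subalgebra of $A$. A \emph{normalizer} of $D$ is an element $n\in A$ with $nDn^*\cup n^*Dn\subset D$. We call $D$ a \emph{Cartan subalgebra} if it is maximal abelian, contains an approximate identity of $A$, is the image of a faithful conditional expectation, and its normalizers generate $A$. If moreover each pure state of $D$ has a unique state extension to $A$, then $D$ is a \emph{C*-diagonal}.
\end{definition}

\begin{theorem}[{\cite{Kumjian,Renault}}]\label{renault}
Let $D$ be a Cartan subalgebra of a separable C*-algebra $A$. Then there are a topologically principal groupoid $G$ and a twist $L$ such that $(A,D)\cong(C^*_r(G;L),C_0(X))$. If $D$ is a C*-diagonal, then $G$ is principal.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.10]{Li}}]\label{limit}
For each $n$ let $D_n\subset A_n$ be a C*-diagonal with conditional expectation $P_n$. Let $\varphi_n:A_{n-1}\to A_n$ be injective homomorphisms which send $D_{n-1}$ into $D_n$, send normalizers to normalizers, and satisfy $P_n\varphi_n=\varphi_nP_{n-1}$. Then $\varinjlim D_n$ is a C*-diagonal of $\varinjlim A_n$.
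\end{theorem}

\begin{theorem}[{\cite{Engelking,Ostrand}}]\label{dimension}
Let $K$ be a compact metrizable space of dimension at most $d$. Then
\begin{enumerate}
\item every continuous map $K\to\R^{d+1}$ is a uniform limit of continuous maps without zeros;
\item $K$ embeds in $\R^{2d+1}$; and
\item every open cover of $K$ is refined by a finite cover $\mathcal{E}_0\sqcup\dots\sqcup\mathcal{E}_d$ by compact sets, where the members of each $\mathcal{E}_l$ are pairwise disjoint.
\end{enumerate}
\end{theorem}

\section{Towers in Finite-Dimensional Groupoids}

This section supplies the dynamical input for the main theorem. We fix a twisted groupoid $(G,L)$ whose unit space $X$ has dimension $d<\infty$.

The first lemma is a general position argument of the kind used for dynamical systems in \cite{Jaworski,Kulesza}. We say that a subset of $X$ is \emph{thin} if it meets every orbit in a finite set. Subsets and finite unions of thin sets are thin, and so are their images under the maps $\theta_U$.

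\begin{lemma}\label{generic}
The functions all of whose level sets are thin are dense in $C_0(X,\R)$. Consequently, $X$ has a base of relatively compact open sets with thin boundary.
\end{lemma}

\demo
Let $C\subset X$ be compact, and let $U_0,\dots,U_{d+1}$ be open bisections whose sources contain $C$ and for which the sets $\theta_{U_i}(C)$ are pairwise disjoint. For $h\in C_0(X,\R)$ define
\[
F_h:C\to\R^{d+1},\qquad F_h(x):=\big(h(\theta_{U_i}(x))-h(\theta_{U_0}(x))\big)_{i=1}^{d+1}.
\]
The set of those $h$ for which $F_h$ has no zero is open. Since the sets $\theta_{U_i}(C)$ are disjoint, Tietze's theorem shows that any small perturbation of $F_h$ comes from a small perturbation of $h$. So this open set is dense by Theorem~\ref{dimension}(1).

Let the $U_i$ run through a countable base of open bisections, and let $C$ run through a countable family of compact sets containing a neighbourhood base of each point. By Baire's theorem there is a dense set of functions $h$ for which none of the resulting maps $F_h$ has a zero. Any $d+2$ distinct points of one orbit have the form $\theta_{U_0}(x),\dots,\theta_{U_{d+1}}(x)$, with $x\in C$, for one of these choices. Hence each level set of such an $h$ meets each orbit in at most $d+1$ points.

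For the second statement, fix an open set $N$ and $x\in N$. Take $f\in C_c(N,\R)$ with $f(x)=1$, and take $h$ as above with $\|h-f\|<1/4$. Then $\{h>1/2\}$ contains $x$, has compact closure in $N$, and has boundary inside a level set of $h$. \fim

\begin{definition}
We say that $G$ satisfies \emph{Condition~(C)} if some compact subset of $X$ meets every orbit in an infinite set.
\end{definition}

Condition~(C) holds if $X$ is compact and all orbits are infinite. It also holds if $G$ is minimal and $X$ has no isolated points, since then any compact set with nonempty interior will do.

\begin{lemma}\label{full}
Suppose that $G$ satisfies Condition~(C) and let $R$ be a full open set. Then there is an open set with compact closure in $R$ which meets every orbit in an infinite set.
\end{lemma}

\demo
Let $K$ be a compact set as in Condition~(C). Since $R$ is full, we can cover $K$ by the sources of finitely many open bisections whose ranges have compact closure in $R$. Each orbit meets one of these sources, and hence the corresponding range, in an infinite set. Take the union of the ranges. \fim

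The selection procedure in the next proof is that of the classical marker lemma (see \cite{Krieger}).

\begin{proposition}\label{tower}
Suppose that $G$ satisfies Condition~(C). Let $R$ be a full open set and let $m\geq1$. Then there are a full open set $V$ and open bisections $U_0=V,U_1,\dots,U_m$, all with source $V$, such that $L$ is trivial over each $U_i$ and the sets $r(U_i)$ are pairwise disjoint subsets of $R$. In particular, $R$ contains an infinite sequence of pairwise disjoint full open sets.
\end{proposition}

\demo
By Lemma~\ref{full} there is a compact set $K\subset R$ meeting every orbit in an infinite set. Using Lemma~\ref{generic}, cover $K$ by relatively compact open sets $N_1,\dots,N_p$ with thin boundaries, so small that the following holds. For each $l$ there are open bisections $U_{l,0}\subset X$ and $U_{l,1},\dots,U_{l,m}$, over which $L$ is trivial and whose sources contain $\overline{N_l}$, such that the maps $\theta_{l,i}:=\theta_{U_{l,i}}$ carry $\overline{N_l}$ to $m+1$ pairwise disjoint subsets of $R$.

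Put $M_0:=\emptyset$, and for $1\le l\le p$ define open sets
\[
V_l:=\{x\in N_l:\theta_{l,i}(x)\notin\overline{M_{l-1}}\text{ for all }i\},\qquad M_l:=M_{l-1}\cup\bigcup_{i=0}^m\theta_{l,i}(V_l).
\]
All the sets $\theta_{l,i}(V_l)$ are pairwise disjoint. We have
\[
\partial V_l\subset\partial N_l\cup\bigcup_i\theta_{l,i}^{-1}(\partial M_{l-1}),\qquad \partial M_l\subset\partial M_{l-1}\cup\bigcup_i\theta_{l,i}(\partial V_l),
\]
so $\partial M_p$ is thin by induction.

If $x\in N_l$, then $\theta_{l,i}(x)\in\overline{M_p}$ for some $i$, whether or not $x\in V_l$. There are only finitely many maps $\theta_{l,i}$ and they are injective, so every orbit meets $\overline{M_p}$ in an infinite set. As $\partial M_p$ is thin, $M_p$ is full. Hence $V:=\bigcup_lV_l$ is full, and the bisections $U_i:=\bigsqcup_lU_{l,i}V_l$ have the required properties.

The case $m=1$ shows that each full open set contains two disjoint full open sets. Repeating this inside the second one gives the last statement. \fim

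\section{Single Generation of Twisted Groupoid C*-algebras}

We now construct two self-adjoint generators $h$ and $b$. The function $h$ distinguishes the levels of a tower, and the entries of $b$ between these levels encode all functions on the base, as in the matrix technique of Olsen and Zame in \cite{OZ}. The rest of $b$ sends points of $X$ into one level of the tower. This map is far from injective, but its branches can be told apart because $h$ is finite-to-one on orbits.

\begin{theorem}\label{main}
Let $(G,L)$ be a twisted groupoid which has finite-dimensional unit space and satisfies Condition~(C). Then $C^*(G;L)$ is singly generated, and hence so is $C^*_r(G;L)$.
\end{theorem}

\demo
Put $d:=\dim X$ and $m:=2d+3$.

\emph{Step 1. The tower.} Take bisections $U_0,\dots,U_m$ from Proposition~\ref{tower} with $R=X$, write $\theta_i:=\theta_{U_i}$, and choose a continuous section $u_i$ of modulus one over each $U_i$. By Lemma~\ref{full} there are relatively compact full open sets $V,W,Y$ with
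\[
\overline V\subset U_0,\qquad \overline W\subset V,\qquad \overline Y\subset\theta_1(W).
\]
Define $Z:=X\setminus(\overline W\cup\overline Y)$. This open set contains $\theta_2(V)$, so it is full.

Choose $\phi_1\in C_0(V)$ strictly positive on $V$, and put $\phi_2:=\phi_1$. By Theorem~\ref{dimension}(2) there is an embedding $(\psi_3,\dots,\psi_m):\overline V\to[1,2]^{2d+1}$. Put $\phi_i:=\phi_1\psi_i$ for $3\le i\le m$. The functions $\phi_2,\dots,\phi_m$ are strictly positive on $V$ and separate its points, so they generate $C_0(V)$. For $1\le i\le m$ define the elementary section $t_i:=u_i\phi_i$. Then $t_i^*t_i=\phi_i^2$.

By Lemma~\ref{generic} we can choose $h\in C_0(X,\R)$, with thin level sets, such that $|h-i|<1/4$ on $\theta_i(\overline V)$ for $0\le i\le m$.

\emph{Step 2. The second generator.} Consider the open set
\[
\Omega:=\{\gamma\in G|_Z:h(s(\gamma))\neq h(r(\gamma))\}.
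\]
Each orbit meets $Z$ in an infinite set by Lemma~\ref{full}, and $h$ takes infinitely many values on that set. So every element of $G|_Z$ is a product of two elements of $\Omega$.

By second countability there is a sequence $(w_j)$ of elementary sections supported in $\Omega$ such that
\begin{enumerate}
\item[(a)] $s(\supp w_j)\cap r(\supp w_j)=\emptyset$ for all $j$; and
\item[(b)] for each $\gamma\in\Omega$ and each neighbourhood $O$ of $\gamma$, there is $j$ with $w_j(\gamma)\ne0$ and $\supp w_j\subset O$.
\end{enumerate}
By Proposition~\ref{tower} there are pairwise disjoint full open sets $Y_{j,l}\subset Y$, indexed by $j\geq1$ and $0\le l\le d$.

Fix $j$. Since the sets $Y_{j,l}$ are full, each point of $X$ has an open neighbourhood which, for every $l$, is the source of an open bisection with range in $Y_{j,l}$ over which $L$ is trivial. Theorem~\ref{dimension}(3) gives a finite cover $\mathcal{E}_{j,0}\sqcup\dots\sqcup\mathcal{E}_{j,d}$ of $s(\supp w_j)$ by compact sets, each contained in such a neighbourhood, with the members of each $\mathcal{E}_{j,l}$ pairwise disjoint. So for $E\in\mathcal{E}_{j,l}$ we can choose an elementary section $n_E$ with
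\[
r(\supp n_E)\subset Y_{j,l},\qquad E\subset s(\{\alpha:n_E(\alpha)\ne0\}),
\]
in such a way that the sets $s(\supp n_E)$, $E\in\mathcal{E}_{j,l}$, are pairwise disjoint. Define
\begin{equation}\label{row}
c_{j,l}:=\sum_{E\in\mathcal{E}_{j,l}}n_Ew_j^*w_j+\sum_{E\in\mathcal{E}_{j,l}}n_Ew_j^*.
\end{equation}
Each summand in \eqref{row} is elementary. The sources of their supports lie in $s(\supp w_j)\cup r(\supp w_j)\subset Z$, and they are pairwise disjoint by (a).

Choose $\varepsilon_{j,l}>0$ with $\sum\varepsilon_{j,l}\|c_{j,l}\|<\infty$, and define
\[
c:=\sum_{j,l}\varepsilon_{j,l}c_{j,l},\qquad b:=c+c^*+\sum_{i=1}^m(t_i+t_i^*),\qquad B:=C^*(h,b).
\]
For a bounded continuous function $\phi$ on $X$, we have $\phi c=0$ if $\phi$ vanishes on $Y$, and $c\phi=0$ if $\phi$ vanishes on $Z$. Also, for every continuous $f:\R\to\R$ the multiplier $f(h)$ is a uniform limit of polynomials in $h$, so it multiplies $B$ into $B$.

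\emph{Step 3. Recovering the tower.} For $0\le i\le m$ take a continuous function $f_i$ which equals $\delta_{i,i'}$ on $[i'-1/4,i'+1/4]$ for $0\le i'\le m$. Fix $i\geq2$. Then $f_i(h)$ and $f_0(h)$ vanish on $Y$, so $f_i(h)c=0$ and $c^*f_0(h)=0$. Moreover $f_i(h)t_{i'}^*=0$ and $f_i(h)t_{i'}f_0(h)=\delta_{i,i'}t_i$. Therefore
\[
t_i=f_i(h)\,b\,f_0(h)\in B\qquad(2\le i\le m).
\]
It follows that $C_0(V)\subset B$ and that $b':=c+c^*+t_1+t_1^*\in B$.

The set $W$ is disjoint from $Z$ and from $\theta_1(V)$. So $t_1\phi=b'\phi\in B$ for all $\phi\in C_c(W)$. Hence $U_1W\subset G(B)$, and Lemma~\ref{test} gives $C_0(\theta_1(W))\subset B$. Now let $\phi\in C_c(Y)$. Then $\phi b'=\phi c+\phi t_1$, and $\phi t_1=t_1(\phi\circ\theta_1)\in B$. So $\phi c\in B$. Since the sets $Y_{j,l}$ are disjoint, we obtain
\begin{equation}\label{cut}
\phi\, c_{j,l}\in B\qquad\text{for all }\phi\in C_c(Y_{j,l}).
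\end{equation}

\emph{Step 4. Recovering $\Omega$.} Fix $\gamma\in\Omega$, and write $x:=s(\gamma)$ and $x':=r(\gamma)$. Let $F$ be the set of points of the orbit of $x$, other than $x$ and $x'$, at which $h$ equals $h(x)$ or $h(x')$. Then $F$ is finite. By (b) there is $j$ such that $w_j(\gamma)\ne0$ and $s(\supp w_j)\cup r(\supp w_j)$ misses $F$. Choose $l$ and $E\in\mathcal{E}_{j,l}$ with $x\in E$. Let $\alpha$ be the element with $s(\alpha)=x$ and $n_E(\alpha)\ne0$, and put $y:=r(\alpha)\in Y_{j,l}$.

The summand $n:=n_Ew_j^*w_j$ of \eqref{row} does not vanish at $\alpha$. We claim that for each other summand $n'$, the compact set
\[
\{(r(\eta),h(s(\eta))):\eta\in\supp n'\}\subset X\times\R
\]
does not contain $(y,h(x))$. Indeed, if $r(\eta)=y$ and $h(s(\eta))=h(x)$, then $s(\eta)$ is in the orbit of $x$. It is not in $F$, and it differs from $x'$ because $h(x')\ne h(x)$. So $s(\eta)=x$, which contradicts the disjointness of the sources.

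There are finitely many summands. So there are $\phi\in C_c(Y_{j,l})$ and a continuous $f:\R\to\R$, with $\phi(y)=f(h(x))=1$, such that $\phi n'f(h)=0$ for all the other summands $n'$. By \eqref{cut},
\[
\phi\, n\, f(h)=\phi\, c_{j,l}\,f(h)\in B,
\]
and so $\alpha\in G(B)$. The summand $n_Ew_j^*$ does not vanish at $\alpha\gamma^{-1}$, and the same argument with $x$ and $x'$ interchanged gives $\alpha\gamma^{-1}\in G(B)$. Hence $\gamma\in G(B)$.

\emph{Step 5. Conclusion.} By Steps 2 and 4 we have $G|_Z\subset G(B)$. By Step~3, $G(B)$ contains $U_2V$, which joins each point of $V\supset\overline W$ to a point of $Z$. It also contains $U_1W$, which joins each point of $\overline Y$ to a point of $V$. So every point of $X$ is joined to $Z$ by an element of $G(B)$, and therefore $G(B)=G$. Finally $X(B)$ contains the full set $V$. By Lemma~\ref{test}, $B=C^*(G;L)$. \fim

The following corollary is a C*-algebra version of Popa's theorem in \cite{Popa}.

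\begin{corollary}\label{cartan}
Let $A$ be a separable simple C*-algebra which has a Cartan subalgebra with finite-dimensional spectrum. Then $A$ is singly generated.
\end{corollary}

\demo
Write $A=C^*_r(G;L)$ as in Theorem~\ref{renault}. Since $A$ is simple, $G$ is minimal. If $X$ has no isolated points, then Condition~(C) holds and Theorem~\ref{main} applies. Otherwise $X$ is a single discrete orbit and $G$ is principal. Then $A$ is a matrix algebra or the algebra of compact operators on $\ell^2$, and these are singly generated (see \cite{OZ}). \fim

Theorem~\ref{main} also gives a positive answer to \cite[Question~1.3]{TW} in the presence of a finite-dimensional diagonal, and it applies to actions which are neither free nor minimal.

\begin{corollary}
The following C*-algebras are singly generated:
\begin{enumerate}
\item every separable unital C*-algebra which has no nonzero finite-dimensional representations and has a C*-diagonal with finite-dimensional spectrum; and
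\item the full and reduced crossed products of every action, without finite orbits, of a countable group on a finite-dimensional compact metrizable space.
\end{enumerate}
\end{corollary}

\demo
In the first case the groupoid of Theorem~\ref{renault} is principal with compact unit space. It has no finite orbit, since the regular representation at such an orbit would be finite-dimensional. In the second case use the transformation groupoid. In both cases Condition~(C) holds. \fim

\section{An Interlude: A C*-diagonal with Infinite-Dimensional Spectrum}

Here we show that Corollary~\ref{cartan} is false without the dimension hypothesis. The inductive system below is of Villadsen's second type, and the use of Euler classes comes from \cite{Villadsen}. Simple AH algebras which are not singly generated are due to Elliott, Li and Niu (see \cite{ELN1}), and C*-diagonals in systems of this type are due to Li and Raad (see \cite{LR}). Since we need both features in one algebra, we give a complete proof.

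\begin{theorem}\label{example}
There is a separable simple unital AH algebra which has a C*-diagonal and is not finitely generated.
\end{theorem}

\demo
For $j\ge1$ let $S_j$ be the complex projective space of complex dimension $j4^j$, with tautological line bundle $\xi_j$. Put $Z_n:=S_1\times\dots\times S_n$, with $Z_0$ a point. Choose points $z_n\in Z_n$ such that, for every $N$, the projections of the $z_n$ with $n\geq N$ are dense in $Z_N$. Suppressing pullbacks, define Hermitian bundles $E_n$ over $Z_n$ by
\[
E_0:=\mathbb{C},\qquad E_n:=E_{n-1}\oplus\big((E_{n-1})_{z_{n-1}}\otimes\xi_n\big).
\]
Let $A_n$ be the C*-algebra of endomorphisms of $E_n$. Define unital embeddings $\varphi_n:A_{n-1}\to A_n$ by $\varphi_n(a):=a\oplus(a(z_{n-1})\otimes1)$, and let $A:=\varinjlim A_n$.

If $a\in A_N$ is nonzero, then its image in some $A_n$ is nonzero at $z_n$. Its image in $A_{n+1}$ then vanishes nowhere, and so generates $A_{n+1}$ as an ideal. Hence $A$ is simple.

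The recursion writes $E_n$ as an orthogonal sum of $2^n$ line bundles. The diagonal endomorphisms form a C*-diagonal $D_n$ of $A_n$. Its conditional expectation takes the diagonal part, and its normalizers are the endomorphisms having, at each point, at most one nonzero entry in each row and column. So Theorem~\ref{limit} applies, and $\varinjlim D_n$ is a C*-diagonal of $A$.

Suppose that self-adjoint elements $a_1,\dots,a_g$ generate $A$. For $n>g$ let $Q_n\in A_n$ be the projection onto the summand $E_g$ of $E_n$. By compactness there are $v_1,\dots,v_q\in A_{g+1}$ such that, at each point of $Z_{g+1}$, one of the operators $(1-Q_{g+1})v_lQ_{g+1}$ has norm at least $1$. The image of $v_l$ in $A_n$ acts as $v_l$ on the summand $E_{g+1}$, so
\begin{equation}\label{offdiagonal}
\max_l\big\|\big((1-Q_n)v_lQ_n\big)(z)\big\|\geq1\qquad(n>g,\ z\in Z_n).
\end{equation}
Choose noncommutative polynomials $p_l$ with $\|v_l-p_l(a_1,\dots,a_g)\|<1$. These inequalities persist when the $a_i$ are replaced by suitable self-adjoint elements $a_i'$ of some $A_n$ with $n>g$.

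Restrict to a slice $\{z\}\times S_{g+1}\times\dots\times S_n$, where $z\in Z_g$. There $E_g$ is trivial, and the tuple $((1-Q_n)a_i'Q_n)_{i=1}^g$ is a section of
\[
\bigoplus_{j=g+1}^n\xi_j^{\oplus\kappa_j},\qquad \kappa_j:=g\,2^g\,2^{j-1}\le j4^j.
\]
The Euler class $\prod_jc_1(\xi_j)^{\kappa_j}$ of this bundle is nonzero by the K\"unneth formula, so the section vanishes at some point. At that point $Q_n$ commutes with the self-adjoint operators $a_i'$, and hence with every $p_l(a_1',\dots,a_g')$. This contradicts \eqref{offdiagonal}. \fim

\begin{rmk}
Finite dimension is not a necessary condition on an individual Cartan subalgebra. The Villadsen algebras of the first type have C*-diagonals with infinite-dimensional spectrum (see \cite{LR}), and they are singly generated (see \cite{LNR}).
\end{rmk}

\section{Generators of Higher-Rank Graph C*-algebras via Finite Orbits}

In this last section we allow finite orbits and compute their exact effect for higher-rank graphs.

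Let $\Lambda$ be a nonempty countable row-finite $k$-graph with no sources, where $k\geq1$. We use the following facts from \cite{KP}. The infinite path space $X$ has a base of compact open cylinder sets, and it carries commuting shifts $\sigma^p$, $p\in\mathbb{N}^k$, which are local homeomorphisms. The preimages of $x$ under $\sigma^{e_i}$ are the distinct paths $\lambda x$, where $\lambda$ has degree $e_i$ and source $x(0)$. Moreover $A:=C^*(\Lambda)$ is the C*-algebra of the untwisted groupoid
\[
G=\{(x,p-q,y):\sigma^p(x)=\sigma^q(y)\}.
\]
This groupoid is generated by the elements $\tau_i(x):=(\sigma^{e_i}(x),-e_i,x)$, $1\le i\le k$, and each $\tau_i$ is a continuous section of $s$. We write $1_U\in A$ for the indicator function of a compact open bisection $U$, and $D:=C_0(X)$.

If an orbit $O$ has $n<\infty$ points, then the isotropy at a point of $O$ is a subgroup of $\Z^k$ containing a nonzero multiple of each $e_i$. So it is isomorphic to $\Z^k$, and $A$ has the quotient
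\begin{equation}\label{quotient}
C^*(G|_O)\cong M_n(C(\T^k)).
\end{equation}

The first lemma will be applied near the small orbits. Its second half is the count of matrix entries behind \cite[Theorem~3]{Nagisa}. The idea of recovering diagonal functions from the modulus of a weighted partial isometry appears in \cite{CGW}.

\begin{lemma}\label{block}
Let $W_1,\dots,W_n$ be disjoint compact open subsets of $X$ with union $W$. Let $T_j$ be compact open bisections with source $W_1$ and range $W_j$, where $T_1=W_1$. Let $U_0=W_1,U_1,\dots,U_k$ be compact open bisections with $s(U_l)\cup r(U_l)\subset s(U_{l-1})$ for $l\geq1$. Suppose that $k\le(g-1)n^2$. Then there are self-adjoint contractions $x_1,\dots,x_g\in1_WA1_W$ such that
\begin{enumerate}
\item $x_1$ commutes with each $1_{W_j}$; and
\item the C*-algebra generated by the $x_i$ and the $1_{W_j}$ contains $C(W)$, each $1_{T_j}$ and each $1_{U_l}$.
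\end{enumerate}
\end{lemma}

\demo
Put $u_l:=1_{U_l}$ and $p_l:=u_l^*u_l$. We show by downward induction on $l$ that there are $k-l+1$ self-adjoint elements of $p_lAp_l$ generating a C*-algebra which contains $p_lD$ and $u_{l+1},\dots,u_k$. For $l=k$ take an injective strictly positive continuous function on $s(U_k)$.

Given such elements for some $l\geq1$, let $y$ be one of them, scaled to be a contraction. Put $c:=u_l(2p_l+y)$, and let $q$ be the indicator function of $s(U_l)\cup r(U_l)$. Let $f\in(p_{l-1}-q)D$ be injective, with values in $[4,5]$, on the support of $p_{l-1}-q$. Replace $y$ by the two elements $\operatorname{Re}c+f$ and $\operatorname{Im}c$. Since $\operatorname{Re}c\in qAq$ has norm at most $3$, functional calculus recovers $f$, and hence $c$. From $c^*c=(2p_l+y)^2$ we recover $p_l$ and $y$, and then $u_l$. The sets $p_lD$ and $u_lp_lDu_l^*$, together with $f$, generate $p_{l-1}D$. This completes the induction. Denote the elements obtained for $l=0$ by $y_0,\dots,y_k$, scaled to be contractions.

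Use the $1_{T_j}$ to identify $1_WA1_W$ with $M_n(p_0Ap_0)$. We put the $y_l$ into the entries of $g$ self-adjoint matrices. The matrix $x_1$ is diagonal, which gives $n$ places. In the other matrices, a diagonal entry holds one element, and an entry above the diagonal holds two, as its real and imaginary parts. The exceptions are the entries $(1,j)$, $j\geq2$, of $x_2$, each of which holds one element $y$ in the form $2p_0+y$. The number of places is
\[
n+(g-1)n^2-(n-1)=(g-1)n^2+1\geq k+1,
\]
and in unused places we take $y=0$. The projections $1_{W_j}$ isolate the entries. Polar decomposition of the positive invertible entries in the first row of $x_2$ gives the matrix units, and then all the $y_l$ are recovered. Finally rescale the $x_i$. \fim

The next lemma takes care of the remaining orbits. Put $N:=2k+3$. The \emph{graph} of a bisection $V$ is $\{(r(\gamma),s(\gamma)):\gamma\in V\}$.

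\begin{lemma}\label{routing}
Let $U\subset X$ be open and invariant, and let $Y\subset U$ be a clopen subset of $X$ containing at least $N$ points of every orbit in $U$. Then $G|_U$ is generated by countably many compact open bisections $V_j$, with ranges in $Y$, such that the graphs of $V_1,V_1^{-1},V_2,V_2^{-1},\dots$ are pairwise disjoint.
\end{lemma}

\demo
Cover $Y$ by compact open sets $E_1,E_2,\dots$, each of which is carried by $N$ bisections to pairwise disjoint subsets of $Y$, the first bisection being $E_l$ itself. We call the images translates. Put $K_0:=\emptyset$. Inductively, let $E_l'$ be the compact open set of points of $E_l$ whose $N$ translates all avoid $K_{l-1}$, and let $K_l$ be the union of $K_{l-1}$, $E_l$ and the translates of $E_l'$.

By induction, the orbit of each point of $K_l$ meets $E_1'\cup\dots\cup E_l'$. The translates of the sets $E_l'$ are pairwise disjoint. They form a locally finite family, because those chosen after step $l$ avoid $E_l$. Taking unions over $l$, we get disjoint clopen sets $Y_j\subset Y$, $j\in\Z/N\Z$, and open bisections $T_j$ with source $Y_0$ and range $Y_j$, such that $T_0=Y_0$ and $Y_0$ meets every orbit in $U$.

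Choose a continuous section $\pi:U\to G$ of $s$, with $r(\pi(U))\subset Y_0$, which takes values in $T_j^{-1}$ on $Y_j$. On the open set $U\setminus\bigcup_jY_j$ this is done by partitioning into small compact open sets. Let $\pi_j(x)$ be the unique element of $T_j\pi(x)$, and put $\tau_0(x):=x$. For $0\le i\le k$ define continuous sections of $s$ over $U$ by
\[
\rho_i(x):=\begin{cases}\pi_{j+i+1}\big(r(\tau_i(x))\big)\,\tau_i(x)&\text{if }x\in Y_j,\\ \pi_i\big(r(\tau_i(x))\big)\,\tau_i(x)&\text{if }x\notin\bigcup_jY_j.\end{cases}
\]
The values of $\rho_0$ generate all the $\pi_j(x)$. So the values of $\rho_0,\dots,\rho_k$ generate all the $\tau_i(x)$ with $x\in U$, and hence $G|_U$.

The set $\{x,r(\rho_i(x))\}$ has two elements, and it determines both $x$ and $i$. This is clear when $x\notin\bigcup_jY_j$. Otherwise it holds because $\pm1,\dots,\pm(k+1)$ are distinct and nonzero modulo $N$. Partition $U$ into compact open sets $E$ on which every $r\circ\rho_i$ is injective, and let the $V_j$ be the sets $\rho_i(E)$. \fim

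\begin{lemma}\label{isolated}
Let $O$ be a finite orbit. Every neighbourhood $K$ of $O$ contains a neighbourhood $K'$ of $O$ such that each orbit which meets $K'$ and differs from $O$ has at least $N$ points in $K\setminus K'$.
\end{lemma}

\demo
Put $e:=e_1+\dots+e_k$. Choose disjoint open neighbourhoods $V(y)\subset K$ of the points $y\in O$ such that $x(0,e)=y(0,e)$ for $x\in V(y)$, and such that $\sigma^{e_i}(V(y))$ misses $V(y')$ unless $y'=\sigma^{e_i}(y)$. Let $K_0$ be their union. If the orbit of $x\in V(y)$ lies in $K_0$, then $\sigma^p(x)\in V(\sigma^p(y))$ for all $p$. So $x(p,p+e)=y(p,p+e)$ for all $p$, and $x=y$. Hence $O$ is the only orbit contained in $K_0$.

Call two points neighbours if some $\sigma^{e_i}$ maps one to the other. Since $O$ is finite, only finitely many paths of degree $e_i$ have source $y(0)$. So the neighbours of $x\in V(y)$ are given by finitely many continuous functions of $x$. It follows that the sets
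\[
K_{t+1}:=\{x\in K_t:\text{all neighbours of }x\text{ lie in }K_t\}
\]
are open neighbourhoods of $O$. Put $K':=K_N$. An orbit other than $O$ which meets $K_N$ contains a chain of neighbours from $K_N$ to $X\setminus K_0$. This chain meets $K_t\setminus K_{t+1}$ for every $0\le t<N$. \fim

The following theorem is a higher-rank counterpart of \cite[Theorem~1]{CGW}.

\begin{theorem}\label{kgraph}
Let $\Lambda$ be a row-finite $k$-graph with no sources. If $C^*(\Lambda)$ has no nonzero finite-dimensional representation, then $\gen(C^*(\Lambda))=2$. Otherwise
\[
\gen(C^*(\Lambda))=1+\left\lceil\frac{k}{n^2}\right\rceil,
\]
where $n$ is the least dimension of a nonzero representation. This number $n$ is also the least size of an orbit.
\end{theorem}

\demo
The restriction to $D$ of a nonzero finite-dimensional representation is supported on a nonempty invariant set, whose size is at most the dimension. Together with \eqref{quotient}, this proves the last assertion. Let $g$ be the claimed value of $\gen(A)$.

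We first prove that $\gen(A)\geq g$. If there are no finite orbits, this holds because $A$ is not commutative. Otherwise suppose that self-adjoint elements $b_1,\dots,b_m$ generate the quotient $M_n(C(\T^k))$. Consider the continuous map
\[
\T^k\times PU(n)\to (M_n(\mathbb{C})_{\mathrm{sa}})^m\cong\R^{mn^2},\qquad (z,u)\mapsto(ub_i(z)u^*)_{i=1}^m.
\]
It is injective, since its value determines the homomorphism $a\mapsto ua(z)u^*$. Its domain is a closed manifold of dimension $k+n^2-1\geq1$. By invariance of domain, $k+n^2-1<mn^2$. So $m\geq g$.

Now we construct $g$ generators. Let $P$ be the union of the orbits with fewer than $N$ points. Then $P$ is closed, and it is discrete by Lemma~\ref{isolated}. So the orbits $O\subset P$ have pairwise disjoint neighbourhoods $K(O)$ forming a locally finite family. Take $K'(O)\subset K(O)$ from Lemma~\ref{isolated}.

For each $O=\{y_1,\dots,y_{|O|}\}\subset P$, choose elements of $G$ from $y_1$ to each $y_j$, and choose $k$ generators of the isotropy at $y_1$. Small compact open bisections around them give data $W_j,T_j,U_l$ as in Lemma~\ref{block}, with $W(O):=\bigcup_jW_j\subset K'(O)$. Since $k\le(g-1)|O|^2$, that lemma provides elements $x_1^O,\dots,x_g^O$. We call the sets $W_j$ the cells of $O$.

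The set $Y:=X\setminus\bigcup_OW(O)$ is clopen and lies in $U:=X\setminus P$. An orbit in $U$ either lies in $Y$, or meets some $W(O)$ and so has $N$ points in $K(O)\setminus K'(O)\subset Y$. Thus Lemma~\ref{routing} applies and gives bisections $V_j$. Put $v_j:=1_{V_j}$.

Let $D_0\subset D$ be the algebra of functions which are constant on each cell. Its spectrum is the disjoint union of $Y$ and a countable discrete set, so $D_0$ is generated by one positive function $h$. The value $t$ of $h$ on a cell is an isolated point of $\operatorname{sp}(h)\cup\{0\}$. Choose summable numbers $\varepsilon_O>0$ such that, for each cell of $O$, the number $3\varepsilon_O$ is less than the distance from $t$ to the rest of $\operatorname{sp}(h)\cup\{0\}$. Define $w:=\sum_j2^{-j}(v_j+v_j^*)$ and
\[
a_1:=h+\sum_O\varepsilon_Ox_1^O,\quad a_2:=w+\sum_O\varepsilon_Ox_2^O,\quad a_i:=\sum_O\varepsilon_Ox_i^O\quad(3\le i\le g).
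\]
Let $B:=C^*(a_1,\dots,a_g)$.

The intervals $[t-\varepsilon_O,t+\varepsilon_O]$ are pairwise disjoint, and each is clopen in their union with $\operatorname{sp}(h)\cup\{0\}$. The function $f$ on this union which collapses each interval to its centre, and fixes all other points, is continuous. Since $x_1^O$ commutes with the indicator functions of the cells, $f(a_1)=h$. So $D_0\subset B$.

The ranges of the $V_j$ lie in $Y$, so $1_{W(O)}w1_{W(O)}=0$. Compressing by $1_{W(O)}$ therefore shows that every $x_i^O$ is in $B$. Hence $w\in B$, and Lemma~\ref{block} gives $D\subset B$ and $G|_P\subset G(B)$.

Fix $j$ and $M\geq j$. For a finite clopen partition $\mathcal{P}$ of $s(V_j)$, the map
\[
\Phi(a):=\sum_{E\in\mathcal{P}}1_{\theta_{V_j}(E)}\,a\,1_E
\]
is contractive, maps $B$ into $B$, and fixes $v_j$. The graphs in Lemma~\ref{routing} are disjoint compact sets. So if $\mathcal{P}$ is fine enough, then $\Phi$ annihilates $v_i^*$ for all $i\le M$, and $v_i$ for all $i\le M$ with $i\ne j$. Then $\|\Phi(w)-2^{-j}v_j\|\le2^{1-M}$. As $M$ is arbitrary, $v_j\in B$. So $G|_U\subset G(B)$, and Lemma~\ref{test} gives $B=A$. \fim

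\begin{corollary}
Let $\Lambda$ be a row-finite $k$-graph with no sources. Then $C^*(\Lambda)$ is singly generated if and only if it has no nonzero representation of dimension less than $\sqrt k$. For $2\le k\le4$, this happens if and only if $C^*(\Lambda)$ has no character.
\end{corollary}

\demo
In Theorem~\ref{kgraph} we have $1+\lceil k/n^2\rceil=2$ exactly when $n^2\geq k$. \fim

\end{document}
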